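\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Obj}{\mathcal{O}}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\csr}{\textsc{CSR}}
\newcommand{\Para}[1]{\par\smallskip\noindent{\bf #1.}}

\title{Stake Your Claim: A Short Proof of Equilibrium for\\
Selfish Replication in Hierarchical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Capacitated Selfish Replication (\csr) game, each node of a network fills a
bounded cache and pays to fetch every other object from the nearest node that
stores it. Gopalakrishnan, Kanoulas, Karuturi, Pandu Rangan, Rajaraman and
Sundaram proved that on hierarchical networks a pure Nash equilibrium exists and
can be computed in polynomial time. Their proof adds fictional players to the
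network and eliminates them while preserving an equilibrium.

We give a simpler proof by deferred acceptance. Nodes claim pairs consisting of
an object and a cluster, and a claim on a smaller cluster cancels a claim on a
larger one. No pair is claimed twice, and the surviving claims form an
equilibrium. With $n$ nodes and $m$ objects this takes fewer than $2nm$ steps,
for arbitrary cache sizes. The argument also gives the extension to ordinal
preferences, under the acyclicity property on which the original proof relies. A
two-player example shows that the axioms originally stated for this extension
imply neither that property nor the existence of an equilibrium.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a university whose machines are grouped into rooms, buildings and
campuses, and whose users work with a common collection of data sets. Each
machine has space for a few of them. It reads the others from elsewhere, cheaply
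within its room and at greater cost from another campus. A machine gains little
by duplicating what its neighbor keeps, so one change of mind can set off many
others. Is there always an arrangement that no machine wishes to leave, and can
it be found quickly?

Capacitated Selfish Replication (\csr) games on hierarchical networks model this
situation. The main theorem of Gopalakrishnan et al.~\cite{GKKPRS} answers both
questions positively. Their algorithm places a fictional copy of every object
under every internal vertex of the hierarchy. It then moves and deletes these
copies in a controlled way, and a case analysis on positions in the tree shows
that every intermediate state is an equilibrium of an enlarged game. We show that
there is no need to enlarge the game or to maintain an equilibrium.

\subsection{Our results}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:hier} contains the
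whole proof of the main theorem \cite[Theorem~1]{GKKPRS}. Caches start empty. A
node with room in its cache takes an object, together with a surrounding cluster
in which it wants to be the only holder of that object. Conflicts are settled in
favor of the smaller cluster. The analysis consists of two observations: an
option that becomes unavailable stays unavailable, and the clusters claimed for
one object are disjoint. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{||l|l|l||}\hline
 & {\bf Fictional players~\cite{GKKPRS}} & {\bf Claims (Section~\ref{sec:hier})}\\ \hline\hline
Auxiliary players & up to $nm$ & none\\ \hline
Invariant & equilibrium of an enlarged game & claims on an object are disjoint\\ \hline
Who moves next & a deviator nearest the deleted copy & any node with room\\ \hline
Termination & potential summed over all players & no pair is claimed twice\\ \hline
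Larger caches & split into unit caches & treated directly\\ \hline
Bound on steps & $nm+n^2m$ for unit caches & $2nm$ for all cache sizes\\ \hline
\end{tabular}
\caption{The two proofs, for $n$ nodes and $m$ objects.}\label{tab:compare}
\end{table}

The remaining sections concern the extension to ordinal preferences in
\cite[Section~5.1]{GKKPRS}. It is stated there for all preferences that satisfy
two axioms, monotonicity and consistency, which we recall in
Section~\ref{sec:ordinal}. That statement needs a correction.
\begin{itemize}
\item In Section~\ref{sec:exist} we prove the extension whenever each player's
comparisons between object--cluster pairs are acyclic. The original proof needs
this property too. We verify it for the sum, max and $L_p$ utilities, and for all
preferences that satisfy a strengthened form of the two axioms.
\item In Section~\ref{sec:nonexist} we give a game with two players and three
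objects that satisfies the axioms as stated and has no equilibrium. So the
acyclicity hypothesis cannot simply be dropped.
\end{itemize}

\subsection{Related work}

Selfish replication without capacities was introduced by Chun et
al.~\cite{Chun}. For the capacitated game, Laoutaris et al.~\cite{Laoutaris} and
Pollatos et al.~\cite{Pollatos} found equilibria in hierarchies with essentially
one level. Other work treats replication on social graphs~\cite{PD}, binary
preferences on undirected graphs~\cite{EB}, and caching on directed
graphs~\cite{MYH}. For arbitrary hierarchies, the only earlier proof we know is
that of~\cite{GKKPRS}. We take from that paper the model and the idea of
describing best responses by ranking pairs of an object and a level of the tree.
Our Lemma~\ref{lem:best} is its Lemma~1 for general cache sizes, and is reproved
here.

Our algorithm adapts the deferred acceptance method of Gale and
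Shapley~\cite{GS}, with one proposal at a time as in McVitie and
Wilson~\cite{MW}. Stable marriage generalizes to kernels of two partial orders,
by the theorem of Sands, Sauer and Woodrow~\cite{SSW}; see also
Fleiner~\cite{Fleiner}. For unit caches, and with ties broken suitably, our final
claims form such a kernel: one order is given by the players' rankings and the
other by inclusion of clusters. Ackermann et al.~\cite{AGMRV} have connected
two-sided markets with congestion games. Our contribution is to recognize this
structure in hierarchical \csr\ games. None of these results is used in the
proofs below.

\section{The basic model}\label{sec:model}

A network has a set $V$ of $n$ nodes and a set $\Obj$ of $m$ objects of equal
size. Node $i$ pays $d_{ij}\ge0$ to access an object at node $j$, and $d_{ii}=0$.
The network is \emph{hierarchical} if $d$ is symmetric and
$d_{ik}\le\max\{d_{ij},d_{jk}\}$ for all $i,j,k$. One node, the \emph{server},
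always stores every object. It may lie anywhere in the network. We call the other
nodes \emph{players}.

\Para{\csr\ games} Player $i$ has an integer capacity $c_i$, which we may take to
be at most $m$, and a weight $r_i(\alpha)\ge0$ for each object $\alpha$. A
\emph{placement} $P$ gives each player $i$ a set $P_i\subseteq\Obj$ of at most
$c_i$ objects, and gives the server all of $\Obj$. We write $P_{-i}$ for the sets
of the nodes other than $i$. Under the \emph{sum utility}, player $i$ wants to
minimize the cost
\[
\sum_{\alpha\in\Obj} r_i(\alpha)\,\min\{d_{ij}:\alpha\in P_j\}.
\]
A placement is a (pure Nash) \emph{equilibrium} if no player can strictly improve
by changing its own set.

\section{Hierarchical networks}\label{sec:hier}

We use the standard representation of a hierarchical network by a rooted tree $T$
with leaf set $V$, in which every internal vertex has at least two children. The
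vertices carry labels that do not decrease toward the root, and $d_{ij}$ is the
label of the least common ancestor $\lca(i,j)$. To build $T$ in polynomial time,
order the singletons and the closed balls of $d$ by inclusion, and label each by
its diameter.

\Para{Clusters} A \emph{cluster} is the set of leaves at or below a vertex of
$T$, provided that this set does not contain the server. There are fewer than
$2n$ clusters, $\{i\}$ is a cluster for every player $i$, and any two clusters
are nested or disjoint. Let $\lambda(C)$ be the label of the parent of $C$. Then
$C\subseteq D$ implies $\lambda(C)\le\lambda(D)$.

For a player $i$, let $R_i(P,\alpha)$ be the largest cluster containing $i$ in
which no node other than $i$ stores $\alpha$. It depends only on $P_{-i}$. Some
other holder of $\alpha$, possibly the server, lies below its parent. So the
distance from $i$ to the nearest other holder of $\alpha$ is exactly
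$\lambda(R_i(P,\alpha))$.

\Para{Scores} A \emph{score function} for player $i$ assigns a number
$w_i(\alpha,C)$ to each object $\alpha$ and cluster $C\ni i$, such that
$w_i(\alpha,C)\le w_i(\alpha,D)$ whenever $C\subseteq D$. Given score functions,
a placement $P$ is \emph{stable} if every player $i$ has $|P_i|=c_i$ and
\begin{equation}\label{eq:stable}
w_i\bigl(\alpha,R_i(P,\alpha)\bigr)\ \ge\ w_i\bigl(\beta,R_i(P,\beta)\bigr)
\qquad\text{for all }\alpha\in P_i,\ \beta\notin P_i .
\end{equation}

\begin{lemma}\label{lem:best}
A placement that is stable for the scores $w_i(\alpha,C)=r_i(\alpha)\lambda(C)$
is an equilibrium.
\end{lemma}

\begin{proof}
If $i$ stores a set $S$ against $P_{-i}$, it pays
$\sum_{\alpha\notin S}w_i(\alpha,R_i(P,\alpha))$. The individual terms are
nonnegative and do not depend on $S$. So it is optimal to remove the $c_i$
largest terms, and by~\eqref{eq:stable} the set $P_i$ does so.
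\end{proof}

\Para{The algorithm} A player $i$ may hold \emph{claims} on pairs $(\alpha,C)$,
where $\alpha$ is an object and $C$ is a cluster containing $i$. A pair
$(\alpha,C)$ is \emph{blocked} if some player currently holds a claim on a pair
$(\alpha,B)$ with $B\subseteq C$. Otherwise it is \emph{free}. Start with no
claims, and repeat the following step while some player $i$ holds fewer than
$c_i$ claims.
\begin{quote}
\emph{Step.} Any such player $i$ claims a free pair $(\alpha,C)$ with $i\in C$
that has the highest score $w_i(\alpha,C)$. Every claim on a pair $(\alpha,D)$
with $D\supsetneq C$ is cancelled, whoever holds it.
\end{quote}
At the end, each player stores the objects named in its claims. The step is
always possible: since $c_i\le m$, player $i$ has no claim on some object
$\alpha$, and then $(\alpha,\{i\})$ is free.

\begin{lemma}\label{lem:claims}
For any score functions, the algorithm stops after fewer than $2nm$ steps and
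returns a stable placement.
\end{lemma}

\begin{proof}
Two properties hold throughout.
\begin{enumerate}
\item[(A)] \emph{A blocked pair stays blocked.} A claim is cancelled only by a
claim on the same object and a smaller cluster, which blocks every pair that the
old claim blocked.
\item[(B)] \emph{Current claims on the same object have disjoint clusters.} When
$(\alpha,C)$ is claimed, no cluster claimed for $\alpha$ lies inside $C$, because
the pair is free. Claims on $\alpha$ whose clusters strictly contain $C$ are
cancelled. All other clusters are disjoint from $C$.
\end{enumerate}
Each step blocks a free pair, so by (A) there are fewer than $2nm$ steps.

Let $P$ be the final placement and $i$ a player. By (B), the $c_i$ claims of $i$
name distinct objects, so $|P_i|=c_i$. Let $(\alpha,C)$ be one of these claims,
and let $\beta\notin P_i$. Every claimant lies in the cluster that it claims. So
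by (B) no other node of $C$ stores $\alpha$, that is, $C\subseteq R_i(P,\alpha)$.
No node of $R_i(P,\beta)$ stores $\beta$, so the pair $(\beta,R_i(P,\beta))$ is
free at the end. By (A), it was also free when $i$ chose $(\alpha,C)$. Therefore
\[
w_i\bigl(\alpha,R_i(P,\alpha)\bigr)\ \ge\ w_i(\alpha,C)\ \ge\
w_i\bigl(\beta,R_i(P,\beta)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every \csr\ game on a hierarchical network, with arbitrary weights and cache
capacities, has an equilibrium, and one can be computed in polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:claims} to the scores of Lemma~\ref{lem:best}. Keep a table
that records, for each of the fewer than $2nm$ pairs, whether it is blocked and
who claims it. Each step scans and updates this table once.
\end{proof}

\Para{Other utilities} The same placement remains an equilibrium if each player
replaces the sum by its own symmetric, coordinatewise nondecreasing function of
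the $m$ weighted access costs, such as the maximum or an $L_p$ norm. Indeed,
replacing the $c_i$ largest entries by zero gives a vector that, after sorting,
is coordinatewise at most the vector given by any other choice.

\section{The framework with ordinal preferences}\label{sec:ordinal}

We now recall the general framework of \cite[Sections~4 and~5.1]{GKKPRS}. As in
the analysis there, every player has capacity one. Player $i$ regards $j$ as
\emph{at least as near} as $k$ when $\lca(i,j)$ is equal to or below $\lca(i,k)$
in $T$. In place of a cost, it has a total preorder $\succeq_i$ on placements,
with strict part $\succ_i$. An oracle answers whether $P\succeq_i Q$. In our
notation, the two axioms read as follows.
\begin{itemize}
\item {\bf Monotonicity.} Suppose that for every copy of an object in $Q$, there
is a copy of that object in $P$ at least as near to $i$. Then $P\succeq_i Q$.
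\item {\bf Consistency.} Suppose that $R_i(P,\alpha)=R_i(Q,\alpha)$ for all
$\alpha\in P_i\cup Q_i$, and that $(P_i,P_{-i})\succ_i(Q_i,P_{-i})$. Then
$(P_i,Q_{-i})\succeq_i(Q_i,Q_{-i})$.
\end{itemize}
We speak of \emph{strict consistency} if the last conclusion holds with
$\succ_i$.

\Para{The comparison graph} Let $G_i$ be the directed graph whose vertices are
the pairs $(\alpha,C)$ with $i\in C$, and which has two kinds of arcs:
\begin{enumerate}
\item an \emph{inclusion arc} $(\alpha,D)\to(\alpha,C)$ whenever $C\subsetneq D$;
\item a \emph{revealed arc} $(\alpha,R_i(P,\alpha))\to(\beta,R_i(P,\beta))$
whenever $P$ is a placement with
$(\{\alpha\},P_{-i})\succ_i(\{\beta\},P_{-i})$.
\end{enumerate}
If each cluster is replaced by its parent, these are the rules that define the
pair preference relation $\sqsupset_i$ of~\cite{GKKPRS}. Lemma~4 of that paper
asserts that $\sqsupset_i$ is a strict weak order, and its algorithm is run with
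this order. We need only the weaker property that $G_i$ is acyclic.

\section{Existence of equilibria with ordinal preferences}\label{sec:exist}

If $G_i$ is acyclic, a topological order of it provides a score function. The
oracle does not list the arcs of $G_i$, so we learn them as they are needed.

\begin{theorem}\label{thm:ordinal}
If every $\succeq_i$ is monotone and every $G_i$ is acyclic, then an equilibrium
exists and can be computed in polynomial time with the preference oracle.
\end{theorem}

\begin{proof}
Maintain a spanning subgraph $H_i$ of each $G_i$, starting with the inclusion
arcs. Let $w_i(\alpha,C)$ be the number of vertices reachable from $(\alpha,C)$
in $H_i$. Since $H_i$ is acyclic, $w_i$ strictly decreases along its arcs, and in
particular it is a score function. Compute a stable placement $P$ by
Lemma~\ref{lem:claims}, and ask the oracle whether some player prefers to store a
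different object.

If none does, $P$ is an equilibrium, since by monotonicity emptying a cache is
never an improvement. Otherwise, some player $i$ stores $\alpha$ and strictly
prefers $\beta$. Then $(\beta,R_i(P,\beta))\to(\alpha,R_i(P,\alpha))$ is an arc
of $G_i$, and by~\eqref{eq:stable} it is not in $H_i$. Add it to $H_i$ and
repeat. Each $G_i$ has at most $nm$ vertices, so at most $n(nm)^2$ arcs are added
in total.
\end{proof}

The hypothesis concerns each player separately, so different players may have
utilities of unrelated forms. The next lemma gives two sufficient conditions. The
first covers the sum, max and $L_p$ utilities, and the second is purely
axiomatic.

\begin{lemma}\label{lem:acyclic}
The graph $G_i$ is acyclic in each of the following cases.
\begin{enumerate}
\item[(a)] Player $i$ minimizes a symmetric, coordinatewise nondecreasing
function of its weighted access costs.
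\item[(b)] The preorder $\succeq_i$ extends to a monotone, strictly consistent
total preorder on the placements in which the other players may exceed their
capacities.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing the larger of two access costs by zero is at least as good as
replacing the smaller. So $r_i(\alpha)\lambda(C)$ strictly decreases along
revealed arcs. It does not increase along inclusion arcs, and these form no cycle
by themselves.

(b) Suppose that $G_i$ has a cycle. For each object $\alpha$ on it, let
$C_\alpha$ be the largest cluster paired with $\alpha$ on the cycle. Say that a
node is \emph{just outside} a cluster $C$ if it lies below the parent of $C$ but
not in $C$. Starting from empty player caches, put a copy of each such $\alpha$
just outside $C_\alpha$. Call the resulting sets of the nodes other than $i$
collectively $X$. Then $R_i(X,\alpha)=C_\alpha$.

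Among the objects on the cycle, let $\beta$ be one that $i$ most prefers to store
against $X$. By the maximality of $C_\beta$, the arc of the cycle that enters
$(\beta,C_\beta)$ is a revealed arc. Let $(\alpha,C)$ be its tail, so that
$\alpha\ne\beta$ and $C\subseteq C_\alpha$. Obtain $Y$ from $X$ by adding a copy
of $\alpha$ just outside $C$. Then $R_i(Y,\alpha)=C$ and $R_i(Y,\beta)=C_\beta$,
and
\[
(\{\alpha\},X)\ \succeq_i\ (\{\alpha\},Y)\ \succ_i\ (\{\beta\},Y)\ \succeq_i\
(\{\beta\},X).
\]
The outer comparisons follow from monotonicity, and the middle one from strict
consistency applied to the revealed arc. This contradicts the choice of $\beta$.
\end{proof}

\section{Non-existence of equilibria under the two axioms alone}\label{sec:nonexist}

Consistency allows a strict preference in one placement to become a tie in
another. This leaves room for cyclic behavior.

\begin{theorem}\label{thm:counter}
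There is a hierarchical game with two players, unit caches and three objects in
which both preferences are monotone and consistent, but no equilibrium exists.
\end{theorem}

\begin{proof}
The root of $T$ has two children: the server, and the common parent of players
$1$ and $2$. The objects are the residues modulo $3$. For $\{i,j\}=\{1,2\}$,
player $i$ maximizes
\[
u_i(P)=\begin{cases}
0&\text{if }P_i=\emptyset,\\
2&\text{if }P_j=\{a\}\text{ and }P_i=\{a+1\}\text{ for some }a,\\
1&\text{otherwise.}
\end{cases}
\]
In an equilibrium both caches would be nonempty, and each player would store the
successor of the other's object. This is impossible, since
$a+2\not\equiv a\pmod 3$.

For monotonicity, let $P$ and $Q$ satisfy the hypothesis of that axiom. If
$Q_i\ne\emptyset$, then $P_i=Q_i$, because no other node is as near to $i$ as $i$
itself. If moreover $u_i(Q)=2$, then the object in $Q_j$ is stored in $P$ by $i$
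or by $j$. The cache of $i$ holds a different object, so $P_j=Q_j$. Hence
$u_i(P)\ge u_i(Q)$ in all cases.

For consistency, suppose that $(P_i,P_{-i})\succ_i(Q_i,P_{-i})$ and
$(Q_i,Q_{-i})\succ_i(P_i,Q_{-i})$. Then $P_i$ and $Q_i$ are distinct and
nonempty, so both comparisons are between the utilities $2$ and $1$. Thus
\[
P_j=\{a\},\quad P_i=\{a+1\},\quad Q_j=\{b\},\quad Q_i=\{b+1\}
\qquad\text{with }a\ne b.
\]
Modulo $3$ we have $b=a+1$ or $a=b+1$, so some $\gamma\in\{a,b\}$ belongs to
$P_i\cup Q_i$. Player $j$ stores $\gamma$ in exactly one of $P$ and $Q$. Hence
$R_i(P,\gamma)\ne R_i(Q,\gamma)$, and the axiom is not violated.
\end{proof}

In this game the three pairs $(a,\{1,2\})$ form a cycle in each $G_i$, so
\cite[Lemma~4]{GKKPRS} fails as stated. Its proof carries a strict preference
from one placement to others, whereas the axiom yields only a weak preference.
The results of that paper for the sum, max and $L_p$ utilities on hierarchical
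networks are not affected.

\Para{Larger caches} The restriction to unit caches in the ordinal framework
cannot simply be dropped either. Take a single player of capacity $m/2$ that
ranks sets by their size, except that one hidden set of size $m/2$ is best. This
preference is monotone and strictly consistent, and the hidden set is the only
equilibrium. An oracle call tests at most two candidates, so exponentially many
calls are needed to find it.

\section{Concluding remarks}\label{sec:conclusion}

Lemma~\ref{lem:claims} uses only that the clusters are nested or disjoint and
include the singletons, and that a player values an object at least as highly
when it is the sole holder in a larger cluster. The numerical access costs enter
only through the choice of scores. The algorithm is not a best response process,
since a cancelled claim removes an object from a cache regardless of its owner's
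wishes. Our argument therefore gives no bound on how quickly uncoordinated
players reach an equilibrium.

\end{document}
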